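\documentclass[reqno, 12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\newterm}{\textsf}
\def\Z{\mathbb{Z}}
\def\O{\mathcal{O}}
\def\gm{\mathbb{G}_m}
\def\bX{\mathbf{X}}
\def\bY{\mathbf{Y}}
\def\bZ{\mathbf{Z}}
\def\bP{\mathbf{P}}
\def\fp{\mathfrak{p}}
\def\fq{\mathfrak{q}}
\def\fm{\mathfrak{m}}
\def\D{\op{D}}
\def\Inj{\mathsf{Inj}}
\def\Hom{\op{Hom}}
\def\Ext{\op{Ext}}
\def\RHom{\mathbf{R}\!\op{Hom}}
\def\sHom{\mathcal{H}om}
\def\Res{\op{Res}}
\def\Tot{\op{Tot}}
\def\Spec{\op{Spec}}
\numberwithin{equation}{section}

\title[Kernels for factorizations on singular stacks]{Kernels for factorizations on singular stacks and their implications for smoothness}
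\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\renewcommand{\labelenumi}{\emph{\alph{enumi})}}

\begin{abstract}
We determine the continuous internal Hom between dg-categories of factorizations on algebraic stacks with affine diagonal, flat and of finite type over a field or over a regular ring of finite dimension. There is no further condition on the singularities, the stabilizers, the potentials or the characteristic. Every continuous functor has a kernel, and the kernels that act by zero are generated by those that factor through a function with regular zero locus. This gives a necessary and sufficient condition for the kernel theorem of Ballard, Favero and Katzarkov to hold unchanged.

As applications, we determine the singular schemes over an imperfect field, or over the integers, whose bounded derived category is smooth. We also show that the kernel theorem holds for the classifying stack of a pseudo-reductive group exactly when the group is reductive.
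\end{abstract}

\maketitle

\section{Introduction}

A matrix factorization of a difference of potentials defines a functor between factorization categories, just as a complex on a product of varieties defines an integral transform. Whether these kernels account for all functors, and for nothing more, is a question about B. To\"en's dg-category $\RHom_c$ of continuous functors \cite{Toe}. T. Dyckerhoff answered it for isolated singularities \cite{Dyc}, and global and equivariant versions followed \cite{LP,PV,Pre}. M. Ballard, D. Favero and L. Katzarkov proved in \cite[Theorem 1.1]{BFK} that
\begin{multline}\label{eq: BFK}
\RHom_c(\Inj(X,G,w),\Inj(Y,H,v))\\ \cong \Inj(\op{U}(\mathcal L)\times \op{U}(\mathcal L'),G\times H\times\gm,(-f_w)\boxplus f_v).
\end{multline}
Here $X$ and $Y$ are smooth varieties over an algebraically closed field of characteristic zero, with actions of affine algebraic groups $G$ and $H$. The potentials are invariant sections of line bundles $\mathcal L$ and $\mathcal L'$, and $f_w,f_v$ are the corresponding functions on the associated $\gm$-torsors.

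Singular spaces have been treated mainly in characteristic zero. For derived categories of stacks with affine stabilizers this was done by V. Drinfeld and D. Gaitsgory \cite{DG}. For coherent factorizations on derived Deligne--Mumford stacks it was done recently by A. Kundu and B. Sreedhar \cite{KS}. Over a smooth base of positive dimension, kernels and functors can differ. The difference is studied through $t$-structures in \cite{BNP} and, for quasi-smooth stacks, through singular support in \cite{AG}.

Less is known in other characteristics, even without a potential. V. Lunts proved the kernel theorem for separated schemes over a perfect field and deduced that $\D^{\op{b}}(\op{coh}X)$ is always a smooth dg-category \cite{Lun,LS}. A purely inseparable field extension shows that some hypothesis is needed \cite[Remark 4.20]{LS}. Over more general rings, X. Zhu proves that the exterior product of ind-coherent sheaves is fully faithful, gives sufficient conditions for it to be an equivalence, and notes that it is not one in general \cite[Propositions 9.31 and 9.35]{Zhu}.

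In this article we identify the obstruction exactly. Let $R$ be a regular Noetherian ring of finite Krull dimension, for instance any field or $\Z$. A \newterm{Landau--Ginzburg model}, or \newterm{model}, over $R$ is a triple $\bX=(X,\mathcal L,w)$, where $X$ is an algebraic stack with affine diagonal, flat and of finite type over $R$, and $w$ is any section of a line bundle $\mathcal L$. We do not assume that $X$ is reduced, has finite cohomological dimension, or has enough vector bundles. Write $\Inj(\bX)$ for the dg-category of factorizations with injective components, and set $\bX^-=(X,\mathcal L,-w)$.

Given a second model $\bY=(Y,\mathcal L',v)$, let $\bX\boxplus\bY$ be the stack of isomorphisms $\mathcal L\cong\mathcal L'$ over $X\times_RY$, with potential $w+v$. For quotient stacks, $\Inj(\bX^-\boxplus\bY)$ is the right side of \eqref{eq: BFK}. In Section~\ref{sec: functors} we define the integral transform
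\[
\Phi:\Inj(\bX^-\boxplus\bY)\to\RHom_c(\Inj(\bX),\Inj(\bY)),
\]
where $\RHom_c$ is taken over $R$.

Some kernels should act by zero. Let $S$ be a localization of a smooth $R$-algebra. Call $(S,f)$ a \newterm{null pair} if $f\in S$ and $f\notin\fp^2S_\fp$ for every prime $\fp$. The factorization category of such an $f$ vanishes. One can nevertheless convolve a kernel from $\bX$ to $(\Spec S,f)$ with a kernel from $(\Spec S,f)$ to $\bY$. Let $\mathsf{Null}$ be the localizing subcategory generated by these convolutions. Our main result is that there is no other obstruction.

\begin{theorem}\label{thm: main}
For all models $\bX$ and $\bY$ over $R$, the transform $\Phi$ induces an isomorphism
\[
\Inj(\bX^-\boxplus\bY)/\mathsf{Null}\;\cong\;\RHom_c(\Inj(\bX),\Inj(\bY))
\]
in the homotopy category of $R$-linear dg-categories. Moreover, $\Phi$ has a fully faithful left adjoint that preserves compact objects.
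\end{theorem}

The statement fails over every Noetherian ring that is not regular; see Remark~\ref{rem: singular base}.

The vanishing of $\mathsf{Null}$ can be read off from the two models separately. A \newterm{covector} is a null pair $(S,f)$ with $S$ local and $f$ in the maximal ideal. It is \newterm{characteristic} for $\bX$ if some factorization on $\bX\boxplus(\Spec S,\O,f)$ has nonzero derived restriction to the fiber over the closed point of $S$. This imitates the test for the singular support of a constructible sheaf by vanishing cycles \cite{KaSc}.

\begin{theorem}\label{thm: criterion}
The transform $\Phi$ is an isomorphism if and only if no covector is characteristic for both $\bX$ and $\bY$.
\end{theorem}

Over a perfect field there are no characteristic covectors, so \eqref{eq: BFK} holds for all models. If the stabilizers in positive characteristic are linearly reductive, Theorem~\ref{thm: tame} turns the criterion into a condition on Zariski cotangent spaces, however bad the singularities are. This determines the exact range of Lunts' theorem.

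\begin{theorem}\label{thm: intro smooth}
Let $X$ be a separated scheme, flat and of finite type over $R$.
\begin{enumerate}
\item If $R=k$ is a field, then $\D^{\op{b}}(\op{coh}X)$ is smooth over $k$ if and only if $\Omega^1_{k/\Z}\otimes\kappa(x)\to\Omega^1_{X/\Z}\otimes\kappa(x)$ is injective for every $x\in X$.
\item If $R=\Z$, then $\D^{\op{b}}(\op{coh}X)$ is smooth over $\Z$ if and only if $p\notin\fm_x^2$ for every prime number $p$ and every $x\in X$.
\end{enumerate}
\end{theorem}

For example, the bounded derived category of $\Z[2i]$ is smooth over $\Z$, while that of $\Z[i]$ is not. If $k$ has characteristic $p$ and $a\notin k^p$, that of $k[x]/(x^p-a)^n$ is smooth exactly when $n\geq2$.

Other stabilizers can produce characteristic covectors that are invisible on an atlas.

\begin{theorem}\label{thm: groups}
Let $G=H$ be a pseudo-reductive group over a field $k$. The kernel theorem for complexes of representations, that is, \eqref{eq: BFK} for a point with the groups $G\times\gm$ and $H\times\gm$ and zero potentials of $\gm$-weight one, holds via $\Phi$ if and only if $G$ is reductive.
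\end{theorem}

Sections~\ref{sec: sheaves} and~\ref{sec: fact} collect facts on sheaves and factorizations. Section~\ref{sec: generation} contains the central generation argument. Its main tool, the passage from a regular sequence $f_1,\ldots,f_c$ to the potential $\sum f_it_i$, comes from the theory of complete intersections \cite{Eis,AvB,Orl,BW}. We apply it to a presentation of a residue field over $R$. Theorems~\ref{thm: main} and~\ref{thm: criterion} are proved in Section~\ref{sec: functors}, and the applications in Section~\ref{sec: implications}.

\section{Background on sheaves on stacks}\label{sec: sheaves}

A \newterm{base ring} is a regular Noetherian ring of finite Krull dimension, and $R$ always denotes one. An $R$-algebra is \newterm{essentially smooth} if it is a localization of a smooth one. A \newterm{finitely generated field} over $R$ is a residue field of a finite type $R$-algebra.

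All stacks are algebraic and Noetherian, with affine diagonal. Sheaves are quasi-coherent, and their direct images are underived unless marked. An \newterm{atlas} is a smooth surjection $\rho:U\to X$ from an affine scheme; such a morphism is affine. The category $\op{Qcoh}X$ is locally Noetherian, and $\D^+(\op{Qcoh}X)=\D^+_{\op{qc}}(X)$ \cite[Section 2]{AB}.

Each point $z$ has a residual gerbe $\eta_z:\mathcal G_z\to X$, of finite type over a field $\kappa(z)$. The reduced closure of $z$ has a dense open substack that is a gerbe over an integral scheme, and $\mathcal G_z$ is its generic fiber \cite[Chapter 11]{LMB}.

\begin{lemma}\label{lem: flat}
If $X$ is flat over $R$, every sheaf on $X$ is a quotient of an $R$-flat sheaf.
\end{lemma}

\begin{proof}
We iterate an argument that Serre used for comodules. Let $M$ have flat dimension $n>0$ over $R$, and let $\rho$ be an atlas. The sheaf $\rho_*\O/\O$ is flat. Hence the cokernel $M'=M\otimes(\rho_*\O/\O)$ of $M\hookrightarrow\rho_*\rho^*M$ has flat dimension at most $n$. Choose a free $\O_U$-module $F$ surjecting onto $\rho^*M$, and let $M_1\subset\rho_*F$ be the preimage of $M$. Then $M_1$ surjects onto $M$. The exact sequence $0\to M_1\to\rho_*F\to M'\to0$ shows that $M_1$ has flat dimension less than $n$.
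\end{proof}

\begin{lemma}\label{lem: ext}
Let $X$ and $Y$ be of finite type over a field $K$, and let $M$ and $N$ be coherent. For all sheaves $M'$ and $N'$,
\[
\Ext_X^*(M,M')\otimes_K\Ext_Y^*(N,N')\cong\Ext^*_{X\times Y}(M\boxtimes N,M'\boxtimes N').
\]
\end{lemma}

\begin{proof}
On affine schemes, resolve $M$ and $N$ by finite free modules. In general, each $\RHom$ is the totalization of the corresponding complexes on the \v Cech nerve of an atlas, or on the product of the two nerves. These complexes lie in nonnegative degrees, so totalization commutes with $\otimes_K$.
\end{proof}

Call a class of sheaves \newterm{thick} if it contains $0$, is closed under summands, and contains the third term of a short exact sequence whenever it contains the other two. A \newterm{transfinite extension} of given objects is the union of a continuous well-ordered chain, starting at $0$, whose successive quotients are among those objects.

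\begin{lemma}\label{lem: devissage}
Let $\mathcal C$ be a thick class on a stack $Z$, closed under transfinite extensions. Suppose that for each point $z$ there is a class $\mathcal S_z$ of sheaves on $\mathcal G_z$ such that $\eta_{z*}\mathcal S_z\subset\mathcal C$ and the thick class generated by $\mathcal S_z$ contains all coherent sheaves on $\mathcal G_z$. Then $\mathcal C$ contains every sheaf.
\end{lemma}

\begin{proof}
Every sheaf is a transfinite extension of coherent subquotients, so it suffices to treat a coherent $M$. By Noetherian induction, assume that $\mathcal C$ contains all sheaves on proper closed substacks. If $Z$ is nonempty and not integral, there are nonzero ideals $I,J$ with $IJ=0$. Then $JM$ and $M/JM$ lie in $\mathcal C$.

Let $Z$ be integral with generic point $z$, and put $\eta=\eta_z$. Then $\eta^*$ is exact and $\eta^*\eta_*=\op{Id}$. Every sheaf killed by $\eta^*$ lies in $\mathcal C$. So if $\eta^*$ inverts a morphism, its source lies in $\mathcal C$ exactly when its target does. It follows that $\{N:\eta_*N\in\mathcal C\}$ is thick. Hence $\eta_*\eta^*M$, and therefore $M$, lies in $\mathcal C$.
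\end{proof}

\section{Factorizations on stacks}\label{sec: fact}

Let $\bX=(X,\mathcal L,w)$ be a stack with a section of a line bundle. Put $\mathcal B_X=\bigoplus_{n\in\Z}\mathcal L^n$, with $\mathcal L$ in degree two.

\begin{definition}
A \newterm{factorization} is a graded $\mathcal B_X$-module $E=\bigoplus E^i$ with an endomorphism $d$ of degree one such that $d^2=w$. It is \newterm{coherent} if each component $E^i$ is. Factorizations form a dg-category, whose closed morphisms of degree zero form an Abelian category. We write $\Tot$ for the direct sum totalization of a complex of factorizations.

The \newterm{coderived category} $\D(\bX)$ is the quotient of the homotopy category by the localizing subcategory generated by totalizations of short exact sequences. The objects of this subcategory are called \newterm{coacyclic}.
\end{definition}

The totalization of a bounded below exact complex is coacyclic, as one sees from the telescope of its canonical truncations. A factorization is contractible if $d$ is invertible in one parity. For a sheaf $M$ killed by $w$, let $\Upsilon M$ be $M\otimes\mathcal B_X$ with $d=0$. Unless stated otherwise, ``generate'' refers to localizing subcategories.

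\begin{theorem}\label{thm: Pos}
Factorizations with injective components are right orthogonal to coacyclic ones, and $\Inj(\bX)$ is an enhancement of $\D(\bX)$. Coherent factorizations are compact generators of $\D(\bX)$. Their full subcategory is the quotient of their homotopy category by totalizations of short exact sequences of coherent factorizations.
\end{theorem}

\begin{proof}
This is due to L. Positselski and holds for every locally Noetherian dg-category \cite[Section 5 and Theorem 9.23]{Pos}. For schemes, see also \cite{EP}.
\end{proof}

\begin{lemma}\label{lem: basic}
\leavevmode
\begin{enumerate}
\item Localizing subcategories of $\D(\bX)$ are closed under transfinite extensions of factorizations.
\item The objects $\Upsilon M$ generate $\D(\bX)$. If $w$ acts injectively on a sheaf $N$, then $\Upsilon(N/wN)=0$ in $\D(\bX)$.
\item Suppose that $\Ext^{>0}(A^i,E^j)=0$ for all $i,j$. If $A$ is coherent, or if the $E^j$ have finite injective dimension, then the morphism complex $\Hom(A,E)$ computes $\RHom(A,E)$.
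\end{enumerate}
\end{lemma}

\begin{proof}
For a), let $\mathcal S$ be generated by the successive quotients of $E$, and let $I\in\Inj(\bX)$ lie in $\mathcal S^\perp$. Then $\Hom(E,I)$ is the limit of a continuous tower of surjections with acyclic kernels, so it is acyclic. Thus $E\in{}^\perp(\mathcal S^\perp)$, which equals $\mathcal S$ by Bousfield localization \cite{Nee}.

For b), consider $d:E^{-1}\to E^0$. There is an exact sequence
\[
0\to\Upsilon(\ker d)[1]\to(E^{-1}\xrightarrow{1}E^{-1}\xrightarrow{w}E^1)\to E\to\Upsilon(\op{coker}d)\to0,
\]
whose second term is contractible. This proves the first claim. For the second, take the contractible $E=(N\otimes\mathcal L^{-1}\xrightarrow{w}N\xrightarrow{1}N)$.

For c), use the right adjoint to forgetting $d$ to resolve $E$ by a complex $I^\bullet$ of objects of $\Inj(\bX)$, finite in the second case. In both cases $\Hom(A,\Tot I^\bullet)=\Tot\Hom(A,I^\bullet)$. By hypothesis, $\Hom(A,I^\bullet)$ is a resolution of $\Hom(A,E)$.
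\end{proof}

Now let $\bX$ and $\bY$ be models over $R$. A factorization on $\bX\boxplus\bY$ is the same as a graded $\mathcal B_X\boxtimes\mathcal B_Y$-module on $X\times_RY$ with $d^2=w+v$. The graded tensor product over $R$ thus defines an exterior product $E\boxtimes F$.

\begin{definition}
For a homomorphism of base rings $R\to S$, let $\bX_S$ be the base change. For $f\in S$, put
\[
\bX_S^f=\bX_S\boxplus(\Spec S,\O,f),
\]
a model over $S$. Its factorizations are graded $\mathcal B_X\otimes_RS[t^{\pm}]$-modules with $d^2=w+ft$, where $\deg t=2$. Given $E$ on $\bX_S^f$ and $F$ on $\bY_S^g$, let $E\boxtimes_tF$ be their exterior product over $S[t^\pm]$. It is a factorization on $(\bX\boxplus\bY)_S^{f+g}$.
\end{definition}

We write $\Res_R$ for restriction of scalars from $\bX_S$ or $\bX_S^0$ to $\bX$. It is exact and preserves sums, so it descends to coderived categories. Call a factorization \newterm{flat} if its components are flat over the base ring.

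\begin{lemma}\label{lem: derived}
\leavevmode
\begin{enumerate}
\item The products $\boxtimes$ and $\boxtimes_t$ have derived functors, computed by making either argument flat. They preserve coproducts, and $\boxtimes$ takes pairs of compact objects to compact objects.
\item The functor $\Res_R:\D(\bX_S)\to\D(\bX)$ has a left adjoint $E\mapsto E_S$, equal to $E\otimes_RS$ for flat $E$. It preserves compact objects, commutes with $\boxtimes$, and satisfies $\Res_R(E_S\boxtimes F)\cong E\boxtimes\Res_RF$. The last two statements also hold for $\boxtimes_t$.
\item Every $E\in\D(\bX)$ is generated by the objects $\Res_RE_{\kappa(\fp)}$ for $\fp\in\Spec R$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem: flat} and the left adjoint to forgetting $d$, every factorization has a flat resolution of length at most $\dim R$. The product with a flat factorization is exact and preserves sums, so it preserves coacyclic objects. If $E$ is flat and coacyclic, and $F'\to F$ is a totalized flat resolution, then $E\boxtimes F\cong E\boxtimes F'\cong0$. So the derived product is well defined, and the same argument applies to $\boxtimes_t$. If $A,B$ are coherent and $G^\bullet\to A$ is a finite flat resolution, then $G^\bullet\boxtimes B$ has coherent cohomology. Its totalization is therefore compact. This proves a).

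For a sheaf $M$ on $X$ and $J\in\Inj(\bX_S)$, adjunction gives
\[
\Ext^n(M,\Res_RJ^i)=\Hom(\mathcal Tor_n^R(M,S),J^i).
\]
This vanishes for $n>\dim R$, and for $n>0$ if $M$ is $R$-flat. For flat $E$, Lemma~\ref{lem: basic}c) shows that $\Hom(E\otimes_RS,J)=\Hom(E,\Res_RJ)$ computes $\RHom(E,\Res_RJ)$. This is the adjunction in b). Compact objects are preserved because $\Res_R$ preserves coproducts. The remaining formulas hold for flat representatives.

For c), take $E$ flat. Apply Lemma~\ref{lem: devissage} to the class of $R$-modules $M$ such that $E\otimes_RM$ is generated by the stated objects.
\end{proof}

From now on, these symbols denote the derived functors when applied to objects of coderived categories.

\begin{lemma}\label{lem: smooth}
Let $\rho:X'\to X$ be a $\gm$-torsor, an atlas, or the base change along an essentially smooth $R\to S$. Give $X'$ the pulled back potential. Every sheaf or factorization $E$ on $X'$ has a finite resolution by summands of finite sums of copies of $\rho^*\rho_*E$. In particular, on coderived categories the image of $\rho^*$ generates, and $\rho_*$ kills no nonzero object.
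\end{lemma}

\begin{proof}
On $X'\times_XX'$, the sheaf $\O_\Delta$ has a finite resolution by summands of finite free sheaves. In the first case, the diagonal of $X'\times\gm$ is cut out by $u-1$, where $u$ is the coordinate on $\gm$. In the other cases, it is a regular immersion of Noetherian affine schemes or a flat pullback of one. All terms, including $\O_\Delta$, are flat over the second factor. Tensor the resolution with $\op{pr}_2^*E$ and apply $\op{pr}_{1*}$.
\end{proof}

A prime $\fq$ of a ring $A$ is a \newterm{critical point} of $g\in A$ if $g\in\fq^2A_\fq$.

\begin{lemma}\label{lem: critical}
Let $A$ be a localization of a finite type $R$-algebra, and let $g\in\fq$. Then $\Upsilon\kappa(\fq)\neq0$ in $\D(\Spec A,\O,g)$ if and only if $\fq$ is a critical point of $g$.
\end{lemma}

\begin{proof}
Localization at $\fq$ and restriction of scalars from $A_\fq$ both preserve this object. So assume that $(A,\fq,\kappa)$ is local.

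Suppose $g\notin\fq^2$. Then $A$ has a quotient $N$ of length two on which $g$ acts as a composite $N\overset{b}{\twoheadrightarrow}\kappa\overset{a}{\hookrightarrow}N$. Let $G=(\kappa\xrightarrow{a}N\xrightarrow{b}\kappa)$, with $N$ in degree zero. The injection $a:\Upsilon\kappa\to G$ has contractible cokernel, and the surjection $b:G\to\Upsilon\kappa$ has contractible kernel. Both are isomorphisms in the coderived category. Since $ba=0$, we get $\Upsilon\kappa=0$.

Suppose $g\in\fq^2$. Write $A$ as a quotient of a regular local ring $B$ with regular parameters $x_i$. Lift $g$ to $\sum x_ig_i$, with each $g_i$ in the maximal ideal. It suffices to show that $\Upsilon\kappa\ne0$ over $B$. Let $(\Lambda^\bullet,\partial)$ be the Koszul complex of the $x_i$. Adding to $\partial$ the wedge product with $(g_i)$ gives the Koszul factorization \cite{Eis}. The kernel of its augmentation to $\Upsilon\kappa$ is filtered by the subobjects $\Lambda^{>n}\oplus\partial\Lambda^{n+1}$, with contractible quotients. So it is a $B$-flat representative of $\Upsilon\kappa$. Its base change to $\kappa$ has zero differential and is therefore nonzero.
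\end{proof}

Let $\mathsf C(\bX)\subset\Inj(\bX)$ be the dg-category of compact objects. The stack $X$ has a dualizing complex $\omega$ by \cite[Proposition 2.18]{AB}. For schemes, the following is due to A. Efimov and Positselski \cite{EP}.

\begin{proposition}\label{prop: duality}
The functor $A\mapsto A^\vee=\mathbf R\sHom(A,\omega)$ is a quasi-equivalence $\mathsf C(\bX)^{\op{op}}\simeq\mathsf C(\bX^-)$.
\end{proposition}

\begin{proof}
On an atlas, $\omega$ has finite injective dimension. Truncating an injective resolution, we can therefore represent $\omega$ by a bounded complex $J$ with $\mathcal Ext^{>0}(M,J^n)=0$ for all coherent $M$. For a coherent factorization $A$, put $A^\vee=\Tot\sHom(A,J)$. This dg-functor preserves short exact sequences. It takes compact values, because $\sHom(A,J)$ has coherent cohomology. By Theorem~\ref{thm: Pos}, it induces a morphism $\mathsf C(\bX)^{\op{op}}\to\mathsf C(\bX^-)$.

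Since factorizations form a locally Noetherian category, $\sHom(A,J)$ is the directed union of its quasi-isomorphic coherent subcomplexes $C$. For each of them, evaluation $A\to\sHom(C,J)$ is a quasi-isomorphism, by biduality on components. This gives $A\cong(\Tot C)^\vee\cong A^{\vee\vee}$. By directedness, the isomorphism is independent of $C$ and natural for closed morphisms. It is then natural for fractions of closed morphisms. So the dualities for $\bX$ and $\bX^-$ are mutually inverse.
\end{proof}

\section{Generation of categories of kernels}\label{sec: generation}

Fix models $\bX$ and $\bY$ over $R$. Put $\bP=\bX\boxplus\bY$, and let $\pi:P\to X\times_RY$ be the underlying $\gm$-torsor. Let $\mathcal T\subset\D(\bP)$ be generated by exterior products, or equivalently by exterior products of compact objects. In this section we compute the right orthogonal $\mathcal T^\perp$.

\begin{proposition}\label{prop: Kunneth}
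Let $A\in\D(\bX)$ and $B\in\D(\bY)$ be compact. For all $E$ and $F$, the map
\[
\RHom(A,E)\otimes_R^{\mathbf L}\RHom(B,F)\to\RHom(A\boxtimes B,E\boxtimes F)
\]
is a quasi-isomorphism. If $R=K$ is a field, $E\in\D(\bX_K^0)$ and $F\in\D(\bY_K^0)$, then, suppressing $\Res_K$,
\begin{equation}\label{eq: periodic}
\Hom^*(A\boxtimes B,E\boxtimes_tF)\cong\Hom^*(A,E)\otimes_{K[t^\pm]}\Hom^*(B,F).
\end{equation}
\end{proposition}

\begin{proof}
First let $R$ be a field. We may take $A,B$ coherent and $E,F$ with injective components. The components of $A\boxtimes B$ are finite sums of sheaves $\pi^*(A^a\boxtimes B^b)$, and $\pi_*(E\boxtimes F)^n=\bigoplus_{i+j=n}E^i\boxtimes F^j$. By Lemma~\ref{lem: ext}, there are no higher extensions between these components, and
\[
\Hom(A\boxtimes B,E\boxtimes F)=\Hom(A,E)\otimes\Hom(B,F)
\]
as complexes. Now apply Lemma~\ref{lem: basic}c).

For general $R$, both sides preserve coproducts in $F$. By Lemma~\ref{lem: derived}c), we may take $F=\Res_RF'$ with $F'\in\D(\bY_K)$ and $K$ a field. A finite projective resolution of $K$ and the compactness of $A$ give
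\[
\RHom(A,E)\otimes_R^{\mathbf L}K\cong\RHom(A,\Res_RE_K)\cong\RHom(A_K,E_K).
\]
By Lemma~\ref{lem: derived}b), the map in question becomes the corresponding map over $K$ for $A_K,B_K,E_K,F'$.

For the last statement, use the exact sequence
\[
0\to E\boxtimes F\xrightarrow{t\otimes t^{-1}-1}E\boxtimes F\to E\boxtimes_tF\to0.
\]
The operator $t\otimes t^{-1}-1$ is also injective on $\Hom^*(A,E)\otimes_K\Hom^*(B,F)$, because $t\otimes t^{-1}$ shifts the bidegree. Its cokernel is the right side of \eqref{eq: periodic}.
\end{proof}

Exterior products do generate if we may first extend scalars.

\begin{proposition}\label{prop: fields}
The category $\D(\bP)$ is generated by the objects $\Res_R(E\boxtimes F)$, where $K$ is a finitely generated field over $R$, $E\in\D(\bX_K)$, $F\in\D(\bY_K)$, and the product is taken over $K$.
\end{proposition}

\begin{proof}
Let $W$ be the potential of $\bP$. By Lemmas~\ref{lem: basic} and~\ref{lem: devissage}, $\D(\bP)$ is generated by the $\Upsilon M$ with $M=\eta_{z*}N$, for points $z$ of the zero locus of $W$. At such a point, $w$ and $v$ are both zero or both nonzero.

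Suppose they are nonzero. Locally $W=w+uv$, with $u$ a coordinate on the fibers of $\pi$, and $\pi^*\pi_*M=M[u^\pm]$. Let $u_M$ be the original action of $u$ on $M$. Then $W$ acts on $M[u^\pm]$ as $v(u-u_M)$, and $v$ acts invertibly. So $W$ is injective on $\pi^*\pi_*M$, and the counit identifies its cokernel with $M$. By Lemma~\ref{lem: basic}b), $\Upsilon M=0$.

In the other case, $\pi_*M$ is a sheaf on the product $Z$ of the zero loci of $w$ and $v$. By Lemma~\ref{lem: smooth}, it remains to generate $\Upsilon\pi^*M'$ for all sheaves $M'$ on $Z$. We apply Lemma~\ref{lem: devissage} to $Z$.

Let $N$ be coherent on a residual gerbe $\mathcal G_z$ of $Z$. Over some finite extension $K$ of $\kappa(z)$ the gerbe has a point $(x,y)$, so it becomes $BG_x\times_KBG_y$, where $G_x,G_y$ are the stabilizers. Over an algebraically closed field, a simple representation of a product of affine group schemes is an exterior product. Enlarging $K$, we may thus assume that $N_K$ has a finite filtration with quotients $V\boxtimes V'$. The direct image of $N_K$ on $\mathcal G_z$ is a sum of copies of $N$. So we can take for $\mathcal S_z$ the direct images of all such $V\boxtimes V'$.

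Write $x:BG_x\to X_K$ and $y:BG_y\to Y_K$ for the induced maps. Since $K$ is a field, $(x\times y)_*(V\boxtimes V')=x_*V\boxtimes y_*V'$. The corresponding object of $\D(\bP)$ is therefore $\Res_R(\Upsilon x_*V\boxtimes\Upsilon y_*V')$, which has the required form.
\end{proof}

\begin{definition}
Let $(S,f)$ be a null pair. The \newterm{convolution} of $E\in\D(\bX_S^f)$ and $F\in\D(\bY_S^{-f})$ is
\[
E\star F=\Res_R(E\boxtimes_tF)\in\D(\bP).
\]
Let $\mathcal N\subset\D(\bP)$ be generated by all convolutions, over all null pairs.
\end{definition}

\begin{lemma}\label{lem: null}
Let $(S,f)$ be a null pair, let $\fp$ be a prime of $S$, and put $K=\kappa(\fp)$.
\begin{enumerate}
\item If $f\notin\fp$, then $\D(\bX_K^f)=0$.
\item If $f\in\fp$ and $E\in\D(\bX_S^f)$, then $\Res_RE_K=0$ in $\D(\bX)$.
\item If $f\in\fp$ and $A\in\D(\bX)$, then $A_K\otimes_KK[t^\pm]$ is zero as an object of $\D(\bX_S^f)$.
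\end{enumerate}
\end{lemma}

\begin{proof}
Factorizations of a unit are contractible, so a) follows from Proposition~\ref{prop: fields} over $K$. If $f\in\fp$, Lemma~\ref{lem: critical} says that $K[t^\pm]$ is coacyclic as a factorization of $ft$, or of $-ft$, over $S[t^\pm]$. Take $E$ and $A$ flat. The dg-functors $E\otimes_{S[t^\pm]}-$ and $A\otimes_R-$ are exact and preserve sums. Applying them to $K[t^\pm]$ gives b) and c).
\end{proof}

\begin{proposition}\label{prop: orthogonal}
We have $\mathcal N\subset\mathcal T^\perp$.
\end{proposition}

\begin{proof}
Let $A$ and $B$ be compact. We must show that $\Hom^*(A\boxtimes B,E\star F)=0$. By Lemma~\ref{lem: derived}c) over $S$, we may assume that $F$ comes from some $F'\in\D(\bY_K^{-f})$, where $K=\kappa(\fp)$. By Lemma~\ref{lem: null}a), we may assume $f\in\fp$. Then $E\star F=\Res_R(E_K\boxtimes_tF')$. Adjunction and \eqref{eq: periodic} give
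\[
\Hom^*(A\boxtimes B,E\star F)\cong\Hom^*(A,\Res_RE_K)\otimes_{K[t^\pm]}\Hom^*(B,\Res_RF').
\]
The first factor vanishes by Lemma~\ref{lem: null}b).
\end{proof}

The next proposition is the main step. It shows that null pairs account for every object over $K$ that is not generated by objects over $R$.

\begin{proposition}\label{prop: Koszul}
Let $K$ be a finitely generated field over $R$. Then $\D(\bX_K)$ is generated by the following objects:
\begin{enumerate}
\item $A_K$, for $A\in\D(\bX)$;
\item $\Res_K(H_{S'})$, where $(S,f)$ is a null pair, $H\in\D(\bX_S^f)$, $S'$ is a smooth $K$-algebra, and $S\to S'$ is an $R$-algebra homomorphism killing $f$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $K$ as the residue field of an essentially smooth local $R$-algebra $Q$, with regular parameters $f_1,\ldots,f_c$. Let $\Lambda=Q[e_1,\ldots,e_c]$ be the Koszul dg-algebra, with $\deg e_i=-1$ and $\partial e_i=f_i$. Let $E$ be a factorization on $\bX_K$. Signs follow the Koszul rule.

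\emph{Step 1.} There is a bounded complex $(G,\partial)$ of flat factorizations on $\bX_Q$ that is a dg-module over $\Lambda$ and resolves $E$. To build it, start with a surjection $\Lambda\otimes_QG_0\to E$, where $G_0$ is a flat factorization. For $n=0,1,\ldots$, choose a flat $G_{n+1}$ surjecting onto the cycles of degree $-n$ in the kernel of the current map to $E$, and take the cone of the induced map from $\Lambda\otimes_QG_{n+1}[n]$. The union is a flat resolution $G'$. Now divide by the dg-submodule $G'^{<-c}\oplus\partial G'^{-c-1}$. The quotient is flat because $Q$ has global dimension $c$.

\emph{Step 2.} Write $\mathbf t=(t_1,\ldots,t_c)$, with each $t_i$ of degree two. We claim that the bounded below complex
\[
\textstyle\bigl(G\otimes_QK[\mathbf t],\ \partial+\sum e_it_i\bigr)
\]
has cohomology $E$ in degree $-c$ and no other cohomology.

Let $\Lambda'=Q[e'_1,\ldots,e'_c]$ be a second copy of $\Lambda$. On $G\otimes_Q\Lambda'$, the operators $\lambda_i=e_i-e_i'$ are closed. The quasi-isomorphism $G\otimes_Q\Lambda'\to G\otimes_QK$ carries $\lambda_i$ to $e_i$. It remains a quasi-isomorphism after adjoining $\mathbf t$ and twisting the differentials, since the $\mathbf t$-adic filtration is finite in each degree. Filtering by exterior degree shows that $Q[\lambda_1,\ldots,\lambda_c]\otimes_QG\to G\otimes_Q\Lambda'$ is an isomorphism of complexes. So our complex is quasi-isomorphic to
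\[
\textstyle G\otimes_Q\bigl(Q[\lambda_1,\ldots,\lambda_c][\mathbf t],\ \sum\lambda_it_i\bigr).
\]
The second factor is the Koszul complex of $\mathbf t$. Its cohomology is $Q\cdot\lambda_1\cdots\lambda_c$, which proves the claim.

\emph{Step 3.} For a graded $Q[\mathbf t]$-module $N$, put
\[
\textstyle\Theta(N)=\bigl(\Tot G\otimes_QN,\ d+\sum e_it_i\bigr).
\]
The square of this differential is $w+\sum f_it_i$. The functor $\Theta$ is exact and preserves colimits. It takes $K[\mathbf t]$-modules to factorizations on $\bX_K$. By Step 2, $\Theta(K[\mathbf t])\cong E[c]$ in $\D(\bX_K)$. Also $\Theta(K)=(\Res_QE)_K$. By Lemma~\ref{lem: smooth} for $R\to Q$, this last object is generated by $(\Res_RE)_K$, which is of type a).

For $I\subset\{1,\ldots,c\}$, let $t_I=\prod_{i\in I}t_i$. Apply $\Theta$ to the exact \v Cech complex
\[
0\to K[\mathbf t]\to\bigoplus_{|I|=1}K[\mathbf t]_{t_I}\to\cdots\to\bigoplus_{|I|=c}K[\mathbf t]_{t_I}\to C\to0.
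\]
The module $C=(t_1\cdots t_c)^{-1}K[t_1^{-1},\ldots,t_c^{-1}]$ is a transfinite extension of shifts of $K$. So $\Theta(C)$ is generated by $\Theta(K)$. It remains to show that $\Theta(K[\mathbf t]_{t_I})$ is of type b) when $I\neq\emptyset$.

\emph{Step 4.} Choose $j\in I$. Let $S$ and $S'$ be the degree zero parts of $Q[\mathbf t]_{t_I}$ and $K[\mathbf t]_{t_I}$. Then
\[
\textstyle Q[\mathbf t]_{t_I}=S[t_j^\pm],\qquad\sum f_it_i=ft_j,\qquad f=f_j+\sum_{i\ne j}f_i\,t_i/t_j.
\]
Thus $H=\Theta(Q[\mathbf t]_{t_I})$ is a flat factorization on $\bX_S^f$, and $\Res_K(H_{S'})=\Theta(K[\mathbf t]_{t_I})$.

To see that $(S,f)$ is null, let $\fp$ be a prime containing $f$. If $\fp$ contains every $f_i$, then the $f_i$ are part of a regular system of parameters of $S_\fp$, because $S$ is smooth over $Q$. Otherwise $f_i\notin\fp$ for some $i\neq j$, and $f_i$ is the derivative of $f$ with respect to $t_i/t_j$. In both cases $f\notin\fp^2S_\fp$.
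\end{proof}

\begin{theorem}\label{thm: perp}
We have $\mathcal T^\perp=\mathcal N$.
\end{theorem}

\begin{proof}
Let $F\in\D(\bY_K)$. For the two types of objects in Proposition~\ref{prop: Koszul}, flat representatives give
\begin{align*}
\Res_R(A_K\boxtimes F)&\cong A\boxtimes\Res_RF,\\
\Res_R(\Res_K(H_{S'})\boxtimes F)&\cong H\star(F\otimes_KS'[t^\pm]).
\end{align*}
In the second line, $F\otimes_KS'[t^\pm]$ is a factorization on $\bY_S^{-f}$ because $f$ acts on it by zero. By Proposition~\ref{prop: fields}, $\mathcal T$ and $\mathcal N$ together generate $\D(\bP)$.

Since $\mathcal T$ is generated by compact objects, the Bousfield localization of $\D(\bP)$ with kernel $\mathcal T$ and image $\mathcal T^\perp$ preserves coproducts. By Proposition~\ref{prop: orthogonal}, it is the identity on $\mathcal N$. Its image is therefore $\mathcal N$.
\end{proof}

\section{Bimodule and functor categories}\label{sec: functors}

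We use the derived Morita theory of \cite{Kel,Toe}, with the set-theoretic conventions of \cite{Toe}. Write $\widehat{\mathsf C}$ for the dg-category of cofibrant right modules over $\mathsf C$. Compact generation gives $\Inj(\bX)\simeq\widehat{\mathsf C(\bX)}$. By \cite[Corollary 7.6]{Toe} and Proposition~\ref{prop: duality},
\begin{equation}\label{eq: Toen}
\RHom_c(\Inj(\bX),\Inj(\bY))\cong\widehat{\mathsf M},\qquad\mathsf M=\mathsf C(\bX^-)\otimes_R^{\mathbf L}\mathsf C(\bY).
\end{equation}

Because flat resolutions exist, $\Inj(\bX)$ is quasi-equivalent to the dg-quotient of flat factorizations by flat coacyclic ones. Derived tensor products of dg-categories commute with dg-quotients \cite{Dri}. So by Lemma~\ref{lem: derived}a), the exterior product of flat factorizations induces a morphism
\[
\boxtimes:\mathsf M\to\mathsf C(\bX^-\boxplus\bY).
\]

\begin{definition}
The \newterm{integral transform} $\Phi$ is restriction of modules along this morphism, followed by \eqref{eq: Toen}. Thus, for a kernel $\mathcal K$ and compact objects $A$ and $B$,
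\[
\RHom(B,\Phi_{\mathcal K}(A))\cong\RHom(A^\vee\boxtimes B,\mathcal K).
\]
We let $\mathsf{Null}\subset\Inj(\bX^-\boxplus\bY)$ be the full dg-subcategory corresponding to $\mathcal N$, formed for the pair $\bX^-,\bY$.
\end{definition}

For smooth $X$ one may take $\omega=\O_X$. In the setting of \cite{BFK}, adjunction then identifies $\Phi_{\mathcal K}$ with the transform defined there.

\begin{proof}[Proof of Theorem~\ref{thm: main}]
By Proposition~\ref{prop: Kunneth}, the morphism $\boxtimes$ is quasi-fully faithful. Hence extension of modules, which is left adjoint to $\Phi$, is fully faithful and preserves compact objects. Its image is $\mathcal T$, and the kernel of $\Phi$ is $\mathcal T^\perp$. An exact functor with a fully faithful left adjoint is the Verdier quotient by its kernel. Theorem~\ref{thm: perp} identifies this kernel with $\mathcal N$, so the induced morphism from the dg-quotient is a quasi-equivalence.
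\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: criterion}]
The substitution $t\mapsto-t$ and the automorphism $-1$ of $\mathcal L$ show that being characteristic does not depend on the signs of $f$ and $w$. By Theorem~\ref{thm: main}, we must therefore decide when every convolution $E\star F$ vanishes.

By Lemma~\ref{lem: smooth}, $E\star F=0$ if and only if $E\boxtimes_tF=0$. By Lemmas~\ref{lem: derived} and~\ref{lem: null}a), this holds if and only if $E_K\boxtimes_tF_K=0$ for all $K=\kappa(\fp)$ with $f\in\fp$. Graded $K[t^\pm]$-modules are free, and $\Res_K$ kills no nonzero object. So \eqref{eq: periodic} shows that $E_K\boxtimes_tF_K=0$ exactly when $E_K=0$ or $F_K=0$.

Thus a common characteristic covector gives a nonzero convolution. Conversely, a nonzero convolution gives a prime $\fp$ such that $(S_\fp,f)$ is characteristic for both models.
\end{proof}

\begin{corollary}\label{cor: universal}
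For a model $\bX$, the following are equivalent.
\begin{enumerate}
\item The transform $\Phi$ is an isomorphism for every $\bY$.
\item It is an isomorphism for $\bY=\bX$.
\item No covector is characteristic for $\bX$.
\item For every finitely generated field $K$ over $R$, the objects $A_K$ with $A\in\D(\bX)$ generate $\D(\bX_K)$.
\end{enumerate}
These conditions hold for every model over a perfect field.
\end{corollary}

\begin{proof}
The first three conditions are equivalent by Theorem~\ref{thm: criterion}. If c) holds, then $\D(\bX_S^f)=0$ for every null pair, by Lemmas~\ref{lem: derived}c) and~\ref{lem: null}a). Proposition~\ref{prop: Koszul} then gives d).

Assume d), and let $(S,f)$ be a covector with residue field $K$. By Lemma~\ref{lem: smooth}, the objects $A_K\otimes K[t^\pm]$ generate $\D(\bX_K^0)$. By Lemma~\ref{lem: null}c), restriction of scalars $\D(\bX_K^0)\to\D(\bX_S^f)$ is zero. So is its left adjoint, which proves c).

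A finitely generated field over a perfect field is essentially smooth. In that case d) follows from Lemma~\ref{lem: smooth}.
\end{proof}

For a stack $X$, put $X^\flat=(X\times B\gm,\O(1),0)$. Its factorizations are complexes of sheaves on $X$, and $\mathsf C(X^\flat)$ enhances $\D^{\op{b}}(\op{coh}X)$. We have $X^\flat\boxplus Y^\flat=(X\times_RY)^\flat$.

\begin{remark}\label{rem: singular base}
Regularity of the base is necessary. Let $R$ be a Noetherian ring that is not regular at a maximal ideal with residue field $\kappa$, and let $\bX=\bY=(\Spec R)^\flat$. The compact kernels are the objects of $\D^{\op{b}}(\op{mod}R)$, so their endomorphism complexes are cohomologically bounded below. By To\"en's theorem, $\RHom_c$ has a compact object with endomorphism complex $\RHom_R(\kappa,\kappa)\otimes_R^{\mathbf L}\RHom_R(\kappa,\kappa)$. This has $\kappa\otimes_R^{\mathbf L}\kappa$ as a summand, so it is not bounded below. Hence no fully faithful functor from $\RHom_c$ to the category of kernels preserves compact objects. In particular, the two categories are not equivalent.
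\end{remark}

\section{Implications for smoothness and for algebraic groups}\label{sec: implications}

\subsection{Computing characteristic covectors}

Call a model \newterm{tame} if its stabilizers at points of positive characteristic are linearly reductive. This includes all models on schemes, and all models in characteristic zero. We choose atlases on which the line bundle is trivial.

\begin{proposition}\label{prop: support}
Let $\bZ$ be a model over a base ring $S$, with atlas $\rho:U\to Z$. Let $K=\kappa(\fp)$ for a prime $\fp$ of $S$. If the potential has a critical point on $U$ over $\fp$, then $E_K\neq0$ for some $E\in\D(\bZ)$. The converse holds if $\bZ$ is tame.
\end{proposition}

\begin{proof}
By adjunction, $E\mapsto E_K$ is zero if and only if $\Res_S:\D(\bZ_K)\to\D(\bZ)$ is zero. Given a critical point, Lemma~\ref{lem: critical} shows that these functors are nonzero for $U$. By Lemma~\ref{lem: smooth}, $\rho^*(E_K)=(\rho^*E)_K\ne0$ for some $E$.

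Now let $\bZ$ be tame, with no critical point over $\fp$. On the zero locus of the potential in $Z_K$, consider the class of sheaves $M$ with $\Upsilon M=0$ in $\D(\bZ)$. For each point $z$, choose $\Spec L\to\mathcal G_z$ with $L$ algebraically closed. Let $\mathcal S_z$ consist of the direct images of $L$-vector spaces. This point lifts to $U$, so $\eta_{z*}\mathcal S_z$ lies in our class by Lemma~\ref{lem: critical}.

We have $(\mathcal G_z)_L=BG$, where $G$ is linearly reductive or of characteristic zero. In either case $G$ has finite cohomological dimension. So every representation has a finite resolution by injectives, which are summands of sums of regular representations. Every sheaf $N$ on $\mathcal G_z$ is a summand of the direct image of $N_L$. Hence $N$ lies in the thick class generated by $\mathcal S_z$. Lemmas~\ref{lem: devissage} and~\ref{lem: basic}b) now give $\Res_S=0$.
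\end{proof}

To compare critical points we need cotangent spaces that see both imperfection and mixed characteristic. We use the cotangent complex \cite{Ill}, as T. Saito does in \cite{Sai}. For a homomorphism $\xi:A\to L$ to a field, put
\[
T_L^*(A)=\op{H}_1(\mathbb L_{L/A}).
\]
An element $g$ of $\fq=\ker\xi$ has a class $\op{d}\!g\in T_L^*(A)$. The transitivity triangle gives the following facts.
\begin{itemize}
\item The map $\fq/\fq^2\otimes_AL\to T_L^*(A)$ is injective, since $\op{H}_2(\mathbb L_{L/\kappa(\fq)})=0$. So $\op{d}\!g=0$ exactly when $\fq$ is a critical point of $g$.
\item If $A\to A'$ is essentially smooth, then $T_L^*(A)\to T_L^*(A')$ is injective.
\item If $A$ is flat over $R$, there is an exact Mayer--Vietoris sequence
\[
T_L^*(R)\to T_L^*(A)\oplus T_L^*(B)\to T_L^*(A\otimes_RB).
\]
\end{itemize}

\begin{definition}
Let $\Spec A$ be an atlas of $\bX$, and fix a homomorphism $R\to L$ to a field. An element $\lambda\in T_L^*(R)$ is a \newterm{multiplier} of $\bX$ if there is an $R$-algebra homomorphism $A\to L$ killing $w$ such that $\lambda$ maps to $a\op{d}\!w$ for some $a\in L^\times$.
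\end{definition}

For fiber products of smooth complex varieties, the corresponding Lagrange multipliers appear in \cite{SEA}.

\begin{theorem}\label{thm: tame}
Let $\bX$ and $\bY$ be tame. Then $\Phi$ is an isomorphism if and only if they have no common nonzero multiplier over any field $L$.
\end{theorem}

\begin{proof}
Let $(S,f)$ be a covector. The model $\bX_S^f$ is tame, and it has the atlas $\Spec(A\otimes_RS[t^\pm])$ with potential $w+ft$. Consider an $L$-point of this atlas over the closed point of $S$, with $t\mapsto\tau\in L^\times$. By the three facts, it is critical if and only if $w$ vanishes there and some $\lambda\in T_L^*(R)$ satisfies
\[
\lambda\mapsto\op{d}\!f\in T_L^*(S),\qquad\lambda\mapsto-\tau^{-1}\op{d}\!w\in T_L^*(A).
\]
The first condition determines $\lambda$ and forces $\lambda\neq0$.

If $(S,f)$ is characteristic for both models, Proposition~\ref{prop: support} provides a critical point for each. Realize both over one extension $L$ of the residue field of $S$. They give the same nonzero $\lambda$, which is a common multiplier.

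Conversely, let $\lambda\ne0$ be a common multiplier. Present $L$ as $R[x_\alpha]/I$. Then $T_L^*(R)\subset I/I^2$, so $\lambda$ is represented by a polynomial $f\in I$ in finitely many variables $x_1,\ldots,x_n$. Let $S$ be the localization of $R[x_1,\ldots,x_n]$ at the kernel of its map to $L$. The image of $\lambda$ in $T_L^*(S)$ is $\op{d}\!f$, and it is nonzero. Thus $(S,f)$ is a covector. It is characteristic for both models by the first paragraph and Proposition~\ref{prop: support}.
\end{proof}

\subsection{Smoothness of bounded derived categories}

Recall that a dg-category is \newterm{smooth} over $R$ if its diagonal bimodule is compact.

\begin{theorem}\label{thm: smooth}
Let $X$ be a separated scheme, flat and of finite type over $R$. Then $\D^{\op{b}}(\op{coh}X)$ is smooth over $R$ if and only if $T_L^*(R)\to T_L^*(\O_{X,x})$ is injective for every $x\in X$ and every extension $L$ of $\kappa(x)$.
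\end{theorem}

\begin{proof}
The model $X^\flat$ is tame. By Theorem~\ref{thm: tame}, the stated injectivity is equivalent to the conditions of Corollary~\ref{cor: universal} for $X^\flat$. Take $\omega$ to be the relative dualizing complex of $X$ over $R$. Since $X$ is flat, $\omega_K$ is a dualizing complex on $X_K$ for every field $K$ over $R$. Evaluation gives a quasi-isomorphism of bimodules
\[
\RHom(B,A)\cong\RHom(A^\vee\otimes^{\mathbf L}B,\omega)\cong\RHom(A^\vee\boxtimes B,\Delta_*\omega).
\]
So $\Phi$ takes the compact kernel $\Delta_*\omega$ to the diagonal bimodule. If $\Phi$ is an isomorphism, smoothness follows.

Conversely, assume smoothness. There is a triangle $T\to\Delta_*\omega\to C$ with $T\in\mathcal T$ and $C\in\mathcal T^\perp$. Here $T$ is the image of the diagonal bimodule under the left adjoint of $\Phi$, so it is compact. Hence $C$ is a bounded coherent complex. It is right orthogonal to exterior products of perfect complexes, and these generate $\D_{\op{qc}}(X\times_RX)$ \cite{BV,Toe}. So $C=0$, and $\Delta_*\omega$ lies in the thick subcategory generated by the $A\boxtimes B$ with $A,B\in\D^{\op{b}}(\op{coh}X)$.

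For $M\in\D^{\op{b}}(\op{coh}X_K)$, consider the exact functor
\[
\mathcal K\mapsto\mathbf R\!\op{pr}_{2*}\mathbf R\sHom(\op{pr}_1^*M,\mathcal K_K)
\]
from $\D^{\op{b}}(\op{coh}X\times_RX)$ to $\D^+(\op{Qcoh}X_K)\subset\D(X_K^\flat)$. It takes $\Delta_*\omega$ to $\mathbf R\sHom(M,\omega_K)$. It takes $A\boxtimes B$ to $\bigoplus_n\Ext^n(M,A_K)\otimes_KB_K[-n]$. This sum is bounded below, so it is also the coproduct in $\D(X_K^\flat)$. Thus the objects $B_K$ generate $\mathbf R\sHom(M,\omega_K)$. Every bounded coherent complex on $X_K$ has this form, so Corollary~\ref{cor: universal}d) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: intro smooth}]
Let $A$ be an algebra over a field $k$. Since $L$ is separable over the prime field,
\[
T_L^*(A)=\ker(\Omega^1_{A/\Z}\otimes_AL\to\Omega^1_{L/\Z}).
\]
Hence $T_L^*(k)\to T_L^*(A)$ and $\Omega^1_{k/\Z}\otimes L\to\Omega^1_{A/\Z}\otimes L$ have the same kernel. This gives a).

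The space $T_L^*(\Z)$ is zero if $L$ has characteristic zero. It has basis $\op{d}\!p$ if $L$ has characteristic $p$. The image of $\op{d}\!p$ in $T_L^*(\O_{X,x})$ vanishes exactly when $p\in\fm_x^2$. This gives b).
\end{proof}

\subsection{Pseudo-reductive groups}

A smooth connected affine $k$-group is \newterm{pseudo-reductive} if it has no nontrivial smooth connected unipotent normal $k$-subgroup. We need three results of B. Conrad, O. Gabber and G. Prasad \cite[Propositions 1.1.9 and 1.2.4, Theorem 11.1.1]{CGP}. Pseudo-reductivity is preserved by passage to the separable closure $k_s$. The centralizer of a maximal torus in such a group is commutative and pseudo-reductive. The group is reductive if and only if this centralizer is a torus.

\begin{proof}[Proof of Theorem~\ref{thm: groups}]
The model in question is $(BG)^\flat$. We test condition d) of Corollary~\ref{cor: universal}.

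Let $G$ be reductive, and split by a finite separable extension $k_1$. Given $K$, choose a finite extension $K_1$ of $K$ containing $k_1$. The simple representations of $G_{K_1}$ have the form $V\otimes_{k_1}K_1$. By separability, each is a summand of $V\otimes_kK_1$, which over $K$ is a sum of copies of $V\otimes_kK$. Any finite-dimensional representation $M$ of $G_K$ is a summand of $M\otimes_KK_1$, regarded over $K$. So d) holds.

Suppose that $G$ is not reductive. Then $k$ has characteristic $p>0$. Over $k_s$, let $T$ be a maximal torus and let $C\neq T$ be its centralizer. The commutative unipotent group $C/T$ contains a nontrivial smooth connected subgroup killed by $p$, namely the last nonzero $p^n(C/T)$. Let $C_1\subset C$ be its preimage. Then $\alpha^p\in T(k_s)$ for every $\alpha\in C_1(k_s)$.

We claim that some $\alpha^p$ is not a $p$-th power in $T(k_s)$. Otherwise $C_1(k_s)$ is generated by $T(k_s)$ and the $p$-torsion subgroup of $C_1(k_s)$. The Zariski closure of this subgroup is smooth, is killed by $p$, and maps onto $C_1/T$. Its identity component is then a nontrivial smooth connected unipotent subgroup of $C$, which is impossible. So there are an $\alpha$ and a character $\chi$ of $T$ such that $a=\chi(\alpha^p)\notin k_s^p$.

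Put $D=\bar k[x]/(x^p-a)$. For a representation $V$ of $G_{\bar k}$, the weight space $V_\chi$ is a $D$-module, with $x$ acting as $\alpha$. The functor $V\mapsto V_\chi$ is exact. If $V$ is defined over $k$, then $V_\chi$ is free, because $k_s[x]/(x^p-a)$ is a field. So the thick subcategory generated by the finite-dimensional representations defined over $k$ maps to perfect complexes over $D$.

Now let $V$ be the simple representation of the maximal reductive quotient of $G_{\bar k}$ with extremal weight $\chi$. Then $V_\chi$ is one-dimensional, so it is not perfect over $D\cong\bar k[y]/(y^p)$. The representation $V$ is defined over a finite extension $K$ of $k$. If d) held, compactness would place it in the thick subcategory generated by finite-dimensional representations defined over $k$. This is a contradiction.
\end{proof}

\begin{remark}
The stack $BG$ is smooth, so $(BG)^\flat$ has no nonzero multiplier. Theorem~\ref{thm: groups} therefore shows that tameness cannot be dropped from Theorem~\ref{thm: tame}. The simplest example is the Weil restriction of $\gm$ along a nontrivial purely inseparable extension. It also shows that the K\"unneth formula for $BG\times BG$ in \cite[Proposition 9.35]{Zhu} requires an additional hypothesis when the field is imperfect. Theorems~\ref{thm: main} and~\ref{thm: criterion} apply to all such stabilizers, but we do not have an elementary description of their characteristic covectors.
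\end{remark}

\end{document}
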